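\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\title{A SHORT PROOF THAT THE KISSING NUMBER\\ IN FOUR DIMENSIONS IS 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At most 24 nonoverlapping unit balls in ${\bf R}^4$ can touch a given unit ball.
Musin proved this in 2003. His proof, like the later proofs by semidefinite
programming, depends on computer calculations.

We give a short self-contained proof that can be checked by hand. It keeps Musin's
form of Delsarte's method, but replaces the classification and the numerical study
of configurations in a spherical cap by one inequality, which follows from the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

How many unit balls with disjoint interiors can touch a fixed unit ball in
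${\bf R}^n$? The answer is the {\it kissing number} $k(n)$. In terms of the points
of contact, $k(n)$ is the largest size of a {\it $\pi/3$-code} in ${\bf S}^{n-1}$,
that is, of a set of unit vectors whose pairwise inner products are at most $1/2$.
The question goes back to Newton and Gregory, and the value $k(3)=12$ is due to
Sch\"utte and van der Waerden \cite{SW}.

In four dimensions, the vectors $(\pm1,\pm1,0,0)/\sqrt2$ and their coordinate
permutations form a $\pi/3$-code, so $k(4)\ge24$. Delsarte's linear programming
method \cite{DGS,KL}, which determines $k(8)$ and $k(24)$ \cite{Lev,OS}, gives
$k(4)\le25$ \cite{OS}. Arestov and Babenko \cite{AB} showed that it can give no more.

Musin \cite{Mus} proved $k(4)=24$ by allowing Delsarte's polynomial to be positive
near $-1$. One must then bound the contribution of the points that lie in a cap
opposite to a given point of the code, and this takes up most of his paper. He
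deduces from the known optimal arrangement of seven points on ${\bf S}^2$ that his
cap holds at most six points, classifies the irreducible arrangements of up to five
points, and bounds the resulting functions of up to four variables by computer.
Pfender \cite{Pf} placed this argument in a general framework, but takes the
four-dimensional cap estimate from \cite{Mus}.

Bachoc and Vallentin \cite{BV} obtained a second proof from a semidefinite program
for triples of points. De Laat, Leijenhorst and de Muinck Keizer \cite{LLM} used a
larger program to prove that the optimal code is moreover unique. Both proofs rest on
large certificates found by computer. In three dimensions, Glazyrin \cite{Gla} gave a
short proof along Musin's lines, with three cases for the cap. We know of no earlier
short proof in four dimensions.

Here we bound the contribution of the cap by a single inequality (Theorem 1), whose
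proof does not depend on the number of points in the cap or on their arrangement.
The division of the proof into Lemmas A and B, and the use of Chebyshev polynomials
of degrees $0,1,2,3,4,9$, are taken from \cite{Mus}, but no result of that paper is
used. To our knowledge, Theorem 1 and the polynomial fitted to it are new.

Section 2 derives $k(4)=24$ from Lemmas A and B. Section 3 proves Lemma A, which is
standard. Section 4 contains the inequality for caps. Section 5 compares our
polynomial with the function in this inequality and proves Lemma B.

\section{The Main Theorem}

We work with the polynomial
$$
f(t):=8192\,t^9-16384\,t^7+10752\,t^5+2560\,t^4-1528\,t^3-636\,t^2-64\,t-2 .
$$
For $X=\{x_1,\ldots,x_M\}\subset{\bf S}^3$ put
$$
S(X):=\sum_{i=1}^M\sum_{j=1}^M f(x_i\cdot x_j).
$$

\noindent{\bf Lemma A.} {\em Every set $X$ of $M$ points of ${\bf S}^3$ satisfies
$S(X)\ge159\,M^2$.}

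\medskip

\noindent{\bf Lemma B.} {\em Every $\pi/3$-code $X$ of $M$ points of ${\bf S}^3$
satisfies $S(X)\le3970\,M$.}

\medskip

These lemmas are proved in {\bf 3-B} and {\bf 5-C}.

\medskip

\noindent{\bf Main Theorem.} $\quad k(4)=24.$

\begin{proof}
If a $\pi/3$-code in ${\bf S}^3$ has $M\ge1$ points, then the two lemmas give
$$
159\,M\le3970<3975=159\cdot25 .
$$
Hence $M\le24$. The code described in the introduction has 24 points.
\end{proof}

\section{Delsarte's method}

\noindent{\bf 3-A. The Chebyshev polynomials.}
Define $U_k$ by $U_k(\cos\phi)=\sin((k+1)\phi)/\sin\phi$, so that $U_k(1)=k+1$.
We need
$$
U_0=1,\quad U_1=2t,\quad U_2=4t^2-1,\quad U_3=8t^3-4t,
$$
$$
U_4=16t^4-12t^2+1,\quad U_9=512t^9-1024t^7+672t^5-160t^3+10t .
$$
By a theorem of Schoenberg \cite{Sch}, for all $k\ge0$ and all
$x_1,\ldots,x_M\in{\bf S}^3$,
$$
\sum_{i,j}U_k(x_i\cdot x_j)\ge0. \eqno(3.1)
$$

We recall the usual proof for this dimension. Identify ${\bf S}^3$ with $SU(2)$ in
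such a way that $\tr(xy^{-1})=2\,x\cdot y$. If $x\cdot y=\cos\phi$, then $xy^{-1}$
has eigenvalues $e^{\pm{\rm i}\phi}$. Let $\rho$ be the $k$-th symmetric power of the
standard representation. It is unitary, and
$\tr\rho(xy^{-1})=\sum_{l=0}^k e^{{\rm i}(k-2l)\phi}=U_k(x\cdot y)$. So the sum in
$(3.1)$ equals $\tr(CC^*)\ge0$, where $C=\sum_i\rho(x_i)$.

\medskip

\noindent{\bf 3-B. Proof of Lemma A.}
We have
$$
f=159+146\,U_1+321\,U_2+129\,U_3+160\,U_4+16\,U_9 .
$$
The constant term contributes $159\,M^2$ to $S(X)$, and by $(3.1)$ the other terms
contribute nonnegative amounts. \qed

\section{An inequality for codes in a cap}

\noindent{\bf 4-A. The function $h$.}
For $1/2\le s\le1$ let
$$
h(s):=\frac{w^3(3-w)}{1+w^2},\qquad\mbox{where}\quad w=w(s):=\frac{4s^2-1}{3}.
$$

\begin{theorem}
Let $e\in{\bf S}^3$, and let $\{y_1,\ldots,y_m\}\subset{\bf S}^3$ be a $\pi/3$-code
such that $s_i:=e\cdot y_i>1/2$ for all $i$. Then
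$$
h(s_1)+\ldots+h(s_m)\le1 .
$$
\end{theorem}

The closest earlier statement is Pfender's \cite{Pf}: in every dimension, the sum of
$2s_i^2-1$ over the points with $s_i>1/\sqrt2$ is at most 1. As he notes, it is not
enough for $k(4)=24$.

In the proof we may assume $m\ge1$. Put $w_i:=w(s_i)$, so that $0<w_i\le1$, and let
$$
B:=\sum_i w_i^2,\qquad T:=\sum_i\frac{s_i^2w_i^2}{1+w_i^2}.
$$
Both numbers are positive. Since $4s_i^2=1+3w_i$, we have
$$
\sum_i h(s_i)=\sum_i w_i^2\left(\frac{1+3w_i}{1+w_i^2}-1\right)=4T-B. \eqno(4.1)
$$

\medskip

\noindent{\bf 4-B. Bessel's inequality.}
The first step combines two familiar tools: the representation of lines by traceless
matrices (see \cite{CHS}), and Bessel's inequality for unit vectors with nonpositive
inner products.

\begin{lemma} $B\le1$.
\end{lemma}

\begin{proof}
For a column vector $x\in{\bf S}^3$ let $A_x:=\frac{2}{\sqrt3}\,(xx^{\sf T}-\frac14I)$,
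where $I$ is the $4\times4$ identity matrix. For the trace inner product on symmetric
matrices,
$$
\langle A_x,A_y\rangle=\frac{4(x\cdot y)^2-1}{3}.
$$
Thus $\|A_x\|=1$ and $\langle A_e,A_{y_i}\rangle=w_i$. All the $y_i$ lie within
angular distance $\pi/3$ of $e$, hence within $2\pi/3$ of each other. So for $i\ne j$
we have $-1/2\le y_i\cdot y_j\le1/2$, that is, $\langle A_{y_i},A_{y_j}\rangle\le0$.
Therefore
$$
B^2=\Big\langle A_e,\sum_i w_iA_{y_i}\Big\rangle^2
\le\Big\|\sum_i w_iA_{y_i}\Big\|^2\le\sum_i w_i^2=B,
$$
and the lemma follows.
\end{proof}

\noindent{\bf 4-C. Proof of Theorem 1.}
Since $y_i\cdot y_j\le1/2$ for $i\ne j$, any numbers $p_i\ge0$ satisfy
$$
2\Big(\sum_i p_is_i\Big)^2\le2\,\Big\|\sum_i p_iy_i\Big\|^2
\le\sum_i p_i^2+\Big(\sum_i p_i\Big)^2. \eqno(4.2)
$$
(This is a weighted form of the classical estimate of Blichfeldt \cite{Bli} and
Rankin \cite{Ran}.) Choose
$$
p_i:=\frac{s_iw_i^2}{1+w_i^2},\qquad\mbox{and put}\quad
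W:=\sum_i\frac{p_i^2}{w_i^2}.
$$
Then $p_is_i=p_i^2+p_i^2/w_i^2$. As $w_i\le1$, this gives
$$
T=\sum_i p_is_i=\sum_i p_i^2+W\le2W .
$$
Also $(\sum p_i)^2\le BW$ by the Cauchy--Schwarz inequality. Now $(4.2)$ yields
$$
2T^2\le(T-W)+BW=T-(1-B)W\le T-(1-B)\,\frac T2=\frac{(1+B)\,T}{2},
$$
where the second inequality uses Lemma 1. Hence $4T\le1+B$, which by $(4.1)$ is the
assertion of the theorem. \qed

\section{Upper bounds on $f$}

It remains to prove two inequalities in one variable. Each follows from a polynomial
identity with integer coefficients; both identities are multiplied out in the
Appendix. We start from the factorization
$$
f(-u/2)=-(1+u)\,R(u), \eqno(5.1)
$$
$$
R(u):=16u^8-16u^7-112u^6+112u^5+224u^4-384u^3+193u^2-34u+2 .
$$

\medskip

\noindent{\bf 5-A. Outside the cap.}

\begin{lemma} $f(t)\le0$ for $-1/2\le t\le1/2$.
\end{lemma}

\begin{proof}
By $(5.1)$ it suffices to show that $R\ge0$ on $[-1,1]$. For $-1\le u\le0$ we have
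$$
-112u^6+112u^5+224u^4=112u^4(1+u)(2-u)\ge0,
$$
and each of the other six terms of $R$ is nonnegative. For $0\le u\le1$ all four
summands on the right of the identity
\begin{equation}\tag{5.2}
\begin{split}
R(u)={}&(1-u)^2(1-8u+9u^2)^2(2+2u-u^2)+8u^3(1-u)^4(2-u)\\
&+u^4(3-4u)^2(12-10u-u^2)+u^4(1-u)^2(7-11u)^2
\end{split}
\end{equation}
are nonnegative.
\end{proof}

\noindent{\bf 5-B. Inside the cap.}

\begin{lemma} $f(-s)\le1080\,h(s)$ for $1/2\le s\le1$.
\end{lemma}

\begin{proof}
Put $z:=2s-1\in[0,1]$ and $v:=3w(s)=z(z+2)$. Then
$$
1080\,h(s)=\frac{120\,v^3(9-v)}{9+v^2},\qquad f(-s)=-(z+2)\,R(1+z),
$$
where
$$
R(1+z)=1-63z^2-272z^3-336z^4+224z^6+112z^7+16z^8 .
$$
So $1080\,h(s)-f(-s)=(z+2)P(z)/(9+v^2)$, with
\begin{align*}
P(z):={}&120\,z^3(z+2)^2(9-v)+(9+v^2)\,R(1+z)\\
={}&9-563z^2+1876z^3+85z^4-1700z^5-1199z^6-728z^7\\
&+704z^8+1344z^9+736z^{10}+176z^{11}+16z^{12}.
\end{align*}
We have the identity
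\begin{equation}\tag{5.3}
9P(z)=(1-6z+6z^2)^2\,Q_1(z)+Q_2(z)+(1-z)(70-534z+1163z^2),
\end{equation}
where
\begin{align*}
Q_1(z)&:=11+736z+1521z^2+1763z^3+1481z^4+832z^5+282z^6+52z^7+4z^8,\\
Q_2(z)&:=19z^2+28z^4+32z^5+3z^6+8z^7+8z^8+24z^{10}.
\end{align*}
The coefficients of $Q_1$ and $Q_2$ are nonnegative. The last quadratic factor in
$(5.3)$ is positive, because $267^2=71289<81410=70\cdot1163$. Thus $P\ge0$ on $[0,1]$.
\end{proof}

\noindent{\bf 5-C. Proof of Lemma B.}
Fix $x_i\in X$ and put $e:=-x_i$. Let $y_1,\ldots,y_m$ be the points $y\in X$ with
$e\cdot y>1/2$. Each remaining point $x_j\ne x_i$ has $-1/2\le x_i\cdot x_j\le1/2$, so
$f(x_i\cdot x_j)\le0$ by Lemma 2. Lemma 3 and Theorem 1 now give
$$
\sum_{j=1}^M f(x_i\cdot x_j)\le f(1)+1080\sum_{l=1}^m h(e\cdot y_l)\le2890+1080=3970 .
$$
Summing over $i$, we obtain $S(X)\le3970\,M$. \qed

\section{Concluding remarks}

Theorem 1 holds with equality for the single point $y_1=e$. It also does for the
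vertices of a regular spherical tetrahedron with edge length $\pi/3$ and center $e$,
where $w_i=1/2$ and $h(s_i)=1/4$.

The coefficients of $f$ were chosen to be small integers in the basis $U_k$ for which
Lemmas 2 and 3 are nearly tight at inner products close to $-0.07$, $-0.37$, $-0.61$
and $-0.89$. These four values suggested the factors $1-8u+9u^2$ in $(5.2)$ and
$1-6z+6z^2$ in $(5.3)$.

Our bound $3970/159\approx24.97$ is weaker, as a real number, than the bound of about
$24.86$ in \cite{Mus}, but it has the same integer part. The argument does not give
the uniqueness of the optimal code, for which we refer to \cite{LLM}.

\section*{Appendix. Expansion of the two identities}

The rows of the first table list the coefficients of the four summands of $(5.2)$, in
order. The column sums are the coefficients of $R$.
$$
\begin{array}{rrrrrrrrr}
1&u&u^2&u^3&u^4&u^5&u^6&u^7&u^8\\ \hline
2&-34&193&-400&139&614&-901&468&-81\\
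 & & &16&-72&128&-112&48&-8\\
 & & & &108&-378&423&-136&-16\\
 & & & &49&-252&478&-396&121\\ \hline
2&-34&193&-384&224&112&-112&-16&16
\end{array}
$$

In the second table, $P_1$ and $P_2$ are the two summands in the definition of $P$,
and $E_1,E_2,E_3$ are the three summands on the right of $(5.3)$. In every row,
$9(P_1+P_2)=9P=E_1+E_2+E_3$.
$$
\begin{array}{l|rr|r|rrr}
 &P_1&P_2&9P&E_1&E_2&E_3\\ \hline
1      &     &9     &81     &11     &  &70\\
z      &     &0     &0      &604    &  &-604\\
z^2    &     &-563  &-5067  &-6783  &19&1697\\
z^3    &4320 &-2444 &16884  &18047  &  &-1163\\
z^4    &3360 &-3275 &765    &737    &28&\\
z^5    &-360 &-1340 &-15300 &-15332 &32&\\
z^6    &-720 &-479  &-10791 &-10794 &3 &\\
z^7    &-120 &-608  &-6552  &-6560  &8 &\\
z^8    &     &704   &6336   &6328   &8 &\\
z^9    &     &1344  &12096  &12096  &  &\\
z^{10} &     &736   &6624   &6600   &24&\\
z^{11} &     &176   &1584   &1584   &  &\\
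z^{12} &     &16    &144    &144    &  &
\end{array}
$$

\end{document}
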